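# Near-utilitarian characterizations of interim Pareto optima with arbitrary type spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize interim Pareto optimality by near-utilitarian welfare maximization when type spaces are arbitrary. Under any prior that has a density with respect to a product measure, every Pareto optimal rule maximizes a utilitarian sum with type-dependent hyperreal weights. These weights describe countably many utilitarian rounds interleaved with a serial dictatorship of individual types. Conversely, every such rule is Pareto optimal under a generic prior. The same method characterizes extreme reduced forms for any number of agents and any finite set of outcomes, and gives the form of all sets of uniqueness in every dimension.

## 1 Introduction

When agents have private information, welfare is commonly evaluated at the interim stage, where each type of each agent counts as a separate person (Holmström and Myerson, 1983). The usual way to find efficient rules is to give every type a welfare weight and maximize the weighted sum of utilities. With finitely many types and alternatives, positive weights deliver exactly the Pareto optimal rules. Most applications, however, have a continuum of types. There the weights remain the standard tool (e.g., Ledyard and Palfrey, 1999), although, to our knowledge, no general result describes the Pareto optima that they miss.

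For a finite population, Che, Kim, Kojima, and Ryan (2024), henceforth CKKR, provide such a description. Every Pareto optimum of a closed convex set results from finitely many rounds of utilitarian maximization, or equivalently from one round with simple hyperreal weights. Their proof counts dimensions, and they leave infinite-dimensional economies open. For quasilinear models with a continuum of types, Zheng (2020) obtains a necessary condition for incentive efficiency in which the weights are Radon measures.

Two new difficulties arise with a continuum of types. Suppose that two agents have types in $[0,1]$ and that the utility possibility set at every type profile is the unit disk. Consider the serial dictatorship that selects $(1,0)$ if $t_1<t_2$ and $(0,1)$ otherwise.

The first difficulty is that there may be no first round. If this rule maximizes $\phi_1(t_1)u_1+\phi_2(t_2)u_2$, then $\phi_2(t_2)=0$ whenever $t_1<t_2$, and symmetrically for agent 1. Almost all weights are therefore zero. Yet, as we will see, the rule is Pareto optimal under a generic prior.

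The second difficulty is that efficiency depends on the prior. Let the dictator, of type $s$, accept $\cos s$ and leave $\sin s$ to the other agent. If types are independent and uniform, the interim utility of type $s$ rises from $1-s$ to
$$(1-s)\cos s+\int_0^s\sin r\,dr=1-s\cos s .$$
Each type is more than repaid by the types ahead of her, and nobody is first in line. Hence no condition that ignores the prior can characterize Pareto optimality under every prior.

This paper gives a characterization that accommodates both phenomena. We show that a rule is Pareto optimal under *some* prior if and only if it is Pareto optimal under a *generic* prior, and that this happens if and only if it maximizes utilitarian welfare with *simple hyperreal weights*. Such weights encode a procedure run over the time interval $[0,1]$. At countably many dates, common to everyone, there is a utilitarian round. In addition, each type may have one date of her own, at which she alone is counted. In the example, type $s$ has weight $\epsilon^s$ for an infinitesimal $\epsilon$. An equivalent condition is that finitely many rounds suffice outside an event of arbitrarily small probability. Types may be multidimensional and correlated, values may be interdependent, and no smoothness or interiority is assumed. With one type per agent, we recover the finite characterization.

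The exceptional priors are those that permit a chain of compensations without a beginning. They play the role of capital overaccumulation in infinite-horizon economies, where supporting prices are necessary for efficiency but need a transversality condition to be sufficient (Malinvaud, 1953; Cass, 1972; Balasko and Shell, 1980).

Our method also has consequences for two other problems.

First, it characterizes the extreme points of the set of reduced forms in mechanism design. These are known for symmetric auctions (Kleiner, Moldovanu, and Strack, 2021), for two agents and two alternatives (Yang and Yang, 2025), and for asymmetric single-good auctions (Andreyanov, Krasikov, and Suzdaltsev, 2026). With finitely many types, Cai, Daskalakis, and Weinberg (2012) show that every reduced form is a mixture of virtual welfare maximizers. We obtain this conclusion for arbitrary type spaces and any finite set of outcomes, with simple hyperreal scores as the virtual values.

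Second, it describes the subsets of $[0,1]^n$ that are determined by their one-dimensional marginals. Lorentz (1949) treated $n=2$, where these *sets of uniqueness* have the additive form $\{\sum_i f_i(t_i)>0\}$. Fishburn, Lagarias, Reeds, and Shepp (1990) studied additive sets in higher dimensions. Kemperman (1991) showed that additivity is not necessary when $n\ge3$ and gave a wider sufficient condition. We show that every set of uniqueness is additive with simple hyperreal $f_i$, and that this class is exactly the closure of the sets of uniqueness.

Section 2 introduces the setting. Section 3 states the main characterization and explains its proof. Section 4 treats reduced forms. Section 5 gives characterizations for a fixed prior and for finite samples, and Section 6 concludes. The proofs are in the appendix.

## 2 Setting and preliminaries

Let $I=\{1,\dots,n\}$ be the set of agents. Agent $i$ has a standard Borel type space $T_i$ with a reference probability $\mu_i$. Write $T=\prod_iT_i$ and $\mu=\bigotimes_i\mu_i$. We identify functions that agree almost everywhere.

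A *prior* is a probability density $p>0$ with respect to $\mu$. A property holds for a *generic* prior if it holds on a dense $G_\delta$ set of priors in the $L^1$ metric.

At each profile $t$ there is a nonempty, compact, convex utility possibility set $U(t)\subset\mathbb R^n$. These sets are uniformly bounded and Borel in $t$ for the Hausdorff metric. A *rule* is a measurable selection $u(t)\in U(t)$. It is (interim) *Pareto optimal under $p$* if there is no rule $v$ whose gains
$$\int \big(v_i(t)-u_i(t)\big)\,p(t)\,d\mu_{-i}(t_{-i})$$
are nonnegative for every $i$ and almost every $t_i$, and positive for a positive measure of types of some agent. This is the classical efficiency of Holmström and Myerson (1983), which imposes no incentive constraints. A density with zeros is covered by setting $U(t)=\{u(t)\}$ where it vanishes and replacing it there by a positive one.

We need only a concrete fragment of the hyperreals. A *series* is a formal sum $\sum_{r\in[0,1]}a_r\epsilon^r$ with real coefficients and well-ordered support. We call the exponents *dates*. The sign of a series is the sign of its earliest nonzero coefficient. This makes the series a totally ordered real vector space.

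**Definition 1.** A series-valued function $\lambda_i$ on $T_i$ is *simple* if
$$\lambda_i(t_i)=\sum_k a^k(t_i)\,\epsilon^{r^k(t_i)},$$
where the sum is finite or infinite, the coefficients and dates are measurable, $r^1(t_i)<r^2(t_i)<\cdots$, and the following holds. There is a countable set $\Gamma\subset[0,1]$ that contains every date of every type, except possibly the last date of a finite sum.

A *simple score* in dimension $d$ is a function $\sum_{l=1}^d\beta^l(t_i)\lambda^l(t_i)$, where each $\lambda^l$ is simple and each $\beta^l:T_i\to\mathbb R^d$ is measurable.

For $d=1$, simple scores are just simple functions. We use a single $\Gamma$ for all agents, and call its dates *common* and the others *private*. After adding to $\Gamma$ the atoms of the distributions of private dates, almost surely no two agents share a private date.

For functions $\phi_i$ on $T_i$, we write $\phi(t)=(\phi_i(t_i))_{i\in I}$.

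## 3 Characterizations of Pareto optimality

A finite sequence $(\phi^1,\dots,\phi^L)$ of bounded measurable weights $\phi_i^\ell:T_i\to\mathbb R_+$ is *eventually positive* if $\phi_i^{\ell}(t_i)>0$ implies $\phi_i^{\ell+1}(t_i)>0$, and $\phi_i^L>0$ everywhere. A rule $u$ *sequentially maximizes* it at $t$ if $u(t)\in U^L(t)$, where
$$U^0(t)=U(t),\qquad U^\ell(t)=\arg\max_{v\in U^{\ell-1}(t)}\langle\phi^\ell(t),v\rangle .$$

**Definition 2 (Sequential utilitarian welfare maximization, SUWM).** A rule is an *almost SUWM rule* if, for every $\delta>0$, it sequentially maximizes some eventually positive sequence at all profiles in an event $E$ with $\mu(E)>1-\delta$.

**Definition 3 (Simple hyperreal utilitarian welfare maximization, SHUWM).** A rule $u$ is a *SHUWM rule* if there are simple functions $\lambda_i>0$ such that, for almost every $t$,
$$\sum_i\lambda_i(t_i)u_i(t)\ \ge\ \sum_i\lambda_i(t_i)v_i\quad\text{for all }v\in U(t).$$

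**Theorem 1.** For any rule $u$, the following are equivalent:

(i) $u$ is Pareto optimal under some prior.

(ii) $u$ is Pareto optimal under a generic prior.

(iii) $u$ is an almost SUWM rule.

(iv) $u$ is a SHUWM rule.

*Proof.* See Appendix A. ∎

Thus, whatever the true prior is, every Pareto optimal rule is near-utilitarian. A rule that is not near-utilitarian is dominated under every prior, and a rule that is near-utilitarian is dominated under at most a meager set of priors.

To read (iv), let the planner move through the dates in increasing order. At each date she keeps the surviving points of $U(t)$ that maximize the sum weighted by that date's coefficients. Each type enters with a positive coefficient, and her later coefficients are infinitesimal corrections of either sign. Several agents can be weighed against each other only at the countably many common dates. At any given profile, at most $n$ dates affect the choice.

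Private dates are indispensable, as the example from the introduction shows.

**Example 1.** The serial dictatorship on the disk maximizes $\epsilon^{t_1}u_1+\epsilon^{t_2}u_2$. By Theorem 1 it is Pareto optimal under a generic prior, although not under the uniform one.

Let $\lambda_1,\lambda_2>0$ be any supporting weights, with earliest dates $r_1,r_2$. For almost all $t_1<t_2$, we have $\lambda_2\sin\theta\le\lambda_1(1-\cos\theta)$ for every $\theta$, and so $r_1(t_1)<r_2(t_2)$. The reverse inequality holds for $t_1>t_2$. If $r_1$ were constant on a set of positive measure, a type $t_2$ with positive measure of that set on both sides would violate one of these inequalities. So $r_1$ is atomless, and no countable set of dates suffices.

Independence of types would not change this. If the rule is Pareto optimal under $p$, then by Proposition 1 below it is Pareto optimal under the uniform prior once the disk at $t$ is given radius $\min\{p(t),1\}$.

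When $T$ is finite, the event $E$ in Definition 2 has full measure for small $\delta$, and we recover the characterization of CKKR. (For an unbounded closed convex set, intersect it with a ball around the point in question.) There is one difference. In the arXiv version of CKKR, the supports of the weights are required to grow strictly. We use weak inclusion, which is what their proof delivers, because strict growth can fail. In the convex hull of the curves $(s^2,-s^2,s)$ and $(-s,s-s^2,0)$, $s\in[0,1]$, the origin is Pareto optimal. Its only nonnegative supporting weights are multiples of $(1,1,0)$. On the face that these expose, a supporting weight must still be zero for agent 3.

The main step in the proof is that (i) implies (iv). Since a supporting hyperplane need not exist, we begin by sampling infinitely many types of each agent. Pareto optimality implies that no finite part of the sample admits an improvement, so the sample has a supporting linear ordering. We choose this ordering at random, in a way that treats the sampled types exchangeably.

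Half of the sample then serves as a measuring scale, whose orders of magnitude become the common dates. Each remaining type is expanded along this scale as far as possible, and any remainder becomes her private term. The key fact is that the remainders of different types cannot cancel. If they did, the other types would measure a given type better than an infinite sample does, contrary to exchangeability. Finally, de Finetti's theorem turns the expansions into functions of the type.

The algebra comes from the theory of ordered vector spaces (Hausner and Wendel, 1952; Erdős, 1956). The sampling approach is in the spirit of the representations of threshold graph limits by Diaconis, Holmes, and Janson (2008) and of exchangeable hierarchies by Forman, Haulk, and Pitman (2018).

## 4 Extreme reduced forms

Let $X\subset(\mathbb R^d)^n$ be a polytope with at least two vertices, where the $i$-th component of a point describes what agent $i$ receives. Lotteries over any finite set of outcomes fit this description, including multi-good auctions, assignments, and public decisions.

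An *allocation rule* is a measurable map $x:T\to X$. Its *reduced form* under $p$ is $(\mathbb E_p[x_i\mid t_i])_{i\in I}$. We call $x$ *extreme under $p$* if this is an extreme point of the set of all reduced forms. Given scores $s_i$ on $T_i$, the *virtual welfare* of $y\in X$ at $t$ is $\sum_i\langle s_i(t_i),y_i\rangle$.

**Theorem 2.** For any allocation rule $x$, the following are equivalent:

(i) $x$ is extreme under some prior.

(ii) $x$ is extreme under a generic prior.

(iii) For every $\delta>0$, there are bounded real scores for which $x(t)$ is the unique maximizer of virtual welfare on an event $E$ with $\mu(E)>1-\delta$.

(iv) There are simple scores for which $x(t)$ is the unique maximizer of virtual welfare at almost every $t$.

*Proof.* See Appendix B. ∎

**Corollary 1.** Fix any prior. Every reduced form is a mixture, in the sense of a barycenter, of reduced forms of rules satisfying (iv). These rules are exactly the limits in probability of extreme rules.

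With independent private values and payoffs linear in $x_i$, interim incentives depend on the allocation rule only through its reduced form. The first statement therefore applies to Bayesian incentive compatible mechanisms, and in particular to optimal ones.

A measurable set $S\subset[0,1]^n$ is a *set of uniqueness* if no other set, up to null sets, has the same $n$ one-dimensional marginals under Lebesgue measure.

**Corollary 2.** Let $n\ge2$. For every set of uniqueness $S$, there are simple functions $\lambda_i$ with $\sum_i\lambda_i(t_i)>0$ almost everywhere on $S$ and $\sum_i\lambda_i(t_i)<0$ almost everywhere off $S$. The sets with such a representation are exactly the limits in measure of sets of uniqueness.

The same proof shows that every finite partition determined by its marginals satisfies Theorem 2(iv). He, Sandomirskiy, and Tamuz (2021) identify these partitions with the Blackwell-Pareto optimal information structures whose signals are independent. We thus obtain the form of those structures for any finite numbers of signals and states.

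## 5 Other characterizations of Pareto optimality

**Vanishing regret.** For a particular prior, a transversality condition is needed. The following exact criterion adapts Stein's (1955) condition for admissibility. Unlike Theorem 1, it does not describe the form of the rule.

**Proposition 1.** A rule $u$ is Pareto optimal under $p$ if and only if
$$\inf_\phi\ \mathbb E_p\Big[\max_{v\in U(t)}\langle\phi(t),v-u(t)\rangle\Big]=0,$$
where the infimum is over bounded measurable real weights $\phi_i\ge1$.

**Closure and finite samples.** SHUWM also has exact interpretations that do not involve varying the prior. A *sample economy* is obtained by drawing $N$ types of each agent independently from $\mu_i$ and placing the uniform prior on the $N^n$ resulting profiles.

**Proposition 2.** Fix a prior $p$. The following are equivalent:

(a) $u$ is a SHUWM rule.

(b) For every $\delta>0$, $u$ agrees outside an event of probability $\delta$ or less with a rule that is Pareto optimal under $p$.

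(c) For every $N$, $u$ is almost surely Pareto optimal in the sample economy.

Both propositions are proved in Appendix C.

## 6 Conclusion

The link between Pareto optimality and utilitarianism survives the passage to arbitrary type spaces. Countably many utilitarian rounds and one private round per type account for every Pareto optimum. The converse holds for generic priors, and Example 1 shows that it cannot hold for all priors.

Three questions remain. The first is to turn Proposition 1 into an explicit test on the simple weights, comparable to the Cass criterion. The second is to impose truth-telling constraints, which typically bind between nearby types and so are not detected by finite samples. The third is to treat priors that have no density with respect to any product measure.

## Appendix A: Proof of Theorem 1

That (ii) implies (i) is immediate, since priors exist and a dense set of them is nonempty. We use freely that analytic sets are universally measurable, and that a Borel relation has a universally measurable selection on its projection (Kechris, 1995).

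### A.1 Proof of (iv) ⇒ (iii)

The *lexicographic sign* of a finite list of real numbers is the sign of its first nonzero entry, or zero if there is none.

**Lemma A.1.** Let $\lambda_1,\dots,\lambda_n$ be simple scores and let $\delta>0$. There are measurable $\phi_i^1,\dots,\phi_i^L:T_i\to\mathbb R^d$ and an event $E$ with $\mu(E)>1-\delta$ such that, for all $t\in E$ and $w\in(\mathbb R^d)^n$, the sign of $\langle\lambda(t),w\rangle$ is the lexicographic sign of $(\langle\phi^\ell(t),w\rangle)_{\ell\le L}$.

*Proof.* Write $\lambda(t)=\sum_ra_r(t)\epsilon^r$. Call $r$ a *pivot* if $a_r(t)$ is not in the span of the earlier coefficient vectors. There are at most $nd$ pivots. The first $r$ with $\langle a_r(t),w\rangle\ne0$ is always a pivot, so deleting other terms changes no sign.

Take finite sets $\Gamma_m\uparrow\Gamma$. Divide $[0,1]$ into cells consisting of the points of $\Gamma_m\cup\{k2^{-m}:0\le k\le2^m\}$ and the open intervals between them. For the $\ell$-th cell from the left, let $\phi_i^\ell(t_i)$ be the sum of the coefficients of $\lambda_i(t_i)$ at those dates in the cell that are private or belong to $\Gamma_m$.

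Fix $t$. For all large $m$, the set $\Gamma_m$ contains every common pivot, and the finitely many private dates lie in distinct cells. The list $(\phi^\ell(t))_\ell$ is then the sequence $(a_r(t))_r$ with some non-pivots deleted and some zeros inserted. A large $m$ therefore works on an event of measure greater than $1-\delta$. ∎

Apply the lemma to the weights in (iv). On $E$, the rule $u$ sequentially maximizes $(\phi^\ell)$, and the first nonzero entry of each agent's list is positive.

Choose $M\ge1$ so large that, except for a set of types of small measure, all entries lie in $[-M,M]$ and the first nonzero entry exists and is at least $1/M$. Set every entry of the exceptional types equal to one, and remove their profiles from $E$. Define
$$\psi^1=\phi^1,\qquad\psi^\ell=\phi^\ell+(M^2+1)\psi^{\ell-1}.$$
This leaves lexicographic signs unchanged. Each $\psi_i^\ell(t_i)$ is zero before the first nonzero entry and at least $1/M$ from then on. Hence $(\psi^\ell)$ is bounded, nonnegative, and eventually positive. ∎

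### A.2 Proof of (iii) ⇒ (ii)

The next lemma will also be used for Theorem 2. Let $C(t)\subset(\mathbb R^d)^n$ be compact convex sets containing $0$, uniformly bounded and Borel in $t$. Let $c:T\to(\mathbb R^d)^n$ be bounded and measurable. Let $H$ consist either of all bounded measurable functions $h=(h_i(t_i))_i$, or of all the nonnegative ones.

For $p\in L^1_+$, call a selection $g$ of $C$ *feasible* if $\int\langle h,g\rangle p\,d\mu\ge0$ for all $h\in H$. This means that the marginals $\int g_i\,p\,d\mu_{-i}$ are zero in the first case and nonnegative in the second. Let $\Pi(p)\ge0$ be the maximum of $\int\langle c,g\rangle p\,d\mu$ over feasible $g$.

**Lemma A.2.** We have
$$\Pi(p)=\inf_{h\in H}\int\max_{w\in C(t)}\langle c(t)+h(t),w\rangle\,p(t)\,d\mu(t).\tag{1}$$
Moreover, suppose there are events $E$ of measure arbitrarily close to one such that $\Pi(p1_E)=0$ for every $p\in L^1_+$. Then $\Pi(p)=0$ for a generic prior.

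*Proof.* The selections of $C$ form a weak\* compact convex subset of $L^\infty$, and
$$\Pi(p)=\max_g\inf_{h\in H}\int\langle c+h,g\rangle p\,d\mu .$$
The minimax theorem (Sion, 1958) and pointwise maximization give (1).

By (1), $\Pi$ is upper semicontinuous on the complete metric space of nonnegative probability densities. Its zero set is therefore a $G_\delta$. This set is dense, because it contains the normalizations of the functions $p1_E$. The strictly positive densities also form a dense $G_\delta$, since each set $\{p:\mu(p=0)<1/m\}$ is open and dense. Baire's theorem completes the proof. ∎

Take $d=1$, $C(t)=U(t)-u(t)$, $c=(1,\dots,1)$, and $H$ the nonnegative functions. Then $u$ is Pareto optimal under $p$ exactly when $\Pi(p)=0$.

Let $E$ and $(\phi^\ell)$ be as in Definition 2, and let $g$ be feasible for $p1_E$. The integral $\int_E\langle\phi^1,g\rangle p\,d\mu$ is nonnegative, while its integrand is nonpositive. So $u+g$ survives the first round almost everywhere on $E\cap\{p>0\}$. Repeating the argument in each round gives $\int_E\langle\phi^L,g\rangle p\,d\mu=0$. Since $\phi^L$ is positive and the marginals are nonnegative, the marginals vanish. Thus $\Pi(p1_E)=0$, and Lemma A.2 gives (ii). ∎

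### A.3 Proof of (i) ⇒ (iv)

#### A.3.1 Reduction to finite samples

Let $J=I\times\mathbb N$. The *sample* $\tau=(t_i^k)_{(i,k)\in J}$ consists of independent draws $t_i^k\sim\mu_i$. For each $a\in J$, let $V_a$ be a copy of $\mathbb R^d$. Write $V_A=\bigoplus_{a\in A}V_a$ for $A\subset J$, and $V=V_J$.

For $j\in\mathbb N^n$, put $t^j=(t_1^{j_1},\dots,t_n^{j_n})$. For $w\in(\mathbb R^d)^n$, let $w[j]\in V$ have component $w_i$ in $V_{(i,j_i)}$ for each $i$, and zero elsewhere.

The core of the paper is the following measurable version of the Farkas lemma.

**Proposition A.1.** Let $W(t)$ and $W'(t)$ be nonempty compact subsets of $(\mathbb R^d)^n$, Borel in $t$. Assume either that $d=1$, or that all components $w_i$ of their elements lie in one finite set $\mathcal D$. Let $K(\tau)$ be the convex cone generated by the vectors $w[j]$ with $j\in\mathbb N^n$ and $w\in W(t^j)\cup W'(t^j)$. Suppose that, almost surely,
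$$-w[j]\notin K(\tau)\quad\text{for all }j\text{ and all }w\in W'(t^j).\tag{2}$$
Then there are simple scores $\lambda_i$ such that, for almost every $t$, $\langle\lambda(t),w\rangle\ge0$ on $W(t)$ and $\langle\lambda(t),w\rangle>0$ on $W'(t)$.

We verify (2) by averaging over samples.

**Lemma A.3.** Let $C$ be as in Section A.2 and let $p$ be a prior. For $j\in\{1,\dots,N\}^n$, let $w^j\in C(t^j)$ depend measurably on $\tau$. Put $\kappa=\min\{1,\min_jp(t^j)\}$, which is almost surely positive. Then $C$ has a selection $g$ such that, for every bounded measurable $f$ on $T$,
$$\int\langle f,g\rangle p\,d\mu=N^{-n}\,\mathbb E\Big[\kappa\sum_j\langle f(t^j),w^j\rangle\Big].$$
If $f=(h_i(t_i))_i$, the sum equals $\sum_{i,k}\langle h_i(t_i^k),z_{(i,k)}\rangle$, where $z=\sum_jw^j[j]$.

*Proof.* Put $g(t)=N^{-n}\sum_j\mathbb E[\kappa w^j/p(t^j)\mid t^j=t]$. This lies in $C(t)$, because $C(t)$ is closed, convex, and contains $0$. The identity holds because each $t^j$ has law $\mu$. ∎

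Let $u$ be Pareto optimal under $p$. Take $W(t)=u(t)-U(t)$, and let $W'(t)$ consist of the $n$ unit vectors.

Suppose that (2) fails with positive probability. After rescaling, there is an $N$ such that, with positive probability, some choice of $w^j\in U(t^j)-u(t^j)$, $j\in\{1,\dots,N\}^n$, makes $z=\sum_jw^j[j]$ nonnegative and nonzero. Select such vectors measurably, taking zeros when there are none. Lemma A.3 gives a rule $u+g$ whose interim gains are nonnegative and have a positive total. This is a contradiction.

So (2) holds, and Proposition A.1 yields positive simple weights that support $u$. It remains to prove that proposition.

#### A.3.2 Preliminaries on orderings

An *ordering* is a map $\sigma:V\to\{-1,0,1\}$ such that $\sigma(\alpha z)=\operatorname{sign}(\alpha)\sigma(z)$ for real $\alpha$, and $\sigma(z+z')=\max\{\sigma(z),\sigma(z')\}$ whenever $\sigma(z),\sigma(z')\ge0$. The set of orderings is compact under pointwise convergence.

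On a finite-dimensional $V_A$, an ordering is the lexicographic sign of the inner products with a unique orthonormal list, which we call its *flag*. Indeed, unless $\sigma$ vanishes, the convex cone $\{\sigma\ge0\}$ lies in a half-space. The inward normal is the first vector of the flag, and we continue inside the boundary hyperplane. We code orderings by their flags for all finite $A$, which makes them a standard Borel space.

An ordering is *consistent* with $\tau$ if, for every $j$, $\sigma(w[j])\ge0$ on $W(t^j)$ and $\sigma(w[j])=1$ on $W'(t^j)$. For fixed $\tau$, this condition is closed under pointwise convergence. It is also Borel in $(\tau,\sigma)$. The reason is that, for a flag $(\phi^m)$ and a compact set, containing a vector of sign $-1$ is a countable union of the closed conditions
$$\text{some }w\text{ in the set has }\langle\phi^1,w\rangle=\dots=\langle\phi^{m-1},w\rangle=0\text{ and }\langle\phi^m,w\rangle\le-1/k,$$
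and containing a vector of sign $0$ is a closed condition.

Each $z\in V$ has an *order* $o(z)$, its Archimedean class. We put $o(z)=\infty$ if $\sigma(z)=0$, and write $o(z)<o(z')$ if $\sigma(z+\alpha z')=\sigma(z)\neq0$ for all real $\alpha$. Thus a smaller order means an infinitely larger vector. Within $V_A$, orders correspond to the position of the first flag vector not orthogonal to $z$. This shows the following facts.

- Orders are linearly ordered, and a finite-dimensional subspace has finitely many.
- We have $o(z+z')\ge\min\{o(z),o(z')\}$, with equality when the two orders differ.
- If $o(z)=o(z')<\infty$, there is a unique real $\alpha\ne0$ with $o(z-\alpha z')>o(z)$.

Finally, let $G_N$ be the group of permutations of $J$ that preserve the agent label $i$ and move only indices with $k\le N$. Put $G=\bigcup_NG_N$.

#### A.3.3 Proof of Proposition A.1

**Step 1.** *Almost every sample has a consistent ordering.*

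*Proof.* Let $K'$ be a maximal convex cone that contains $K(\tau)$ and satisfies (2). It exists by Zorn's lemma.

Suppose that neither $z$ nor $-z$ is in $K'$. By maximality, $-w_1=k_1+\alpha z$ and $-w_2=k_2-\beta z$, where $k_1,k_2\in K'$, $\alpha,\beta>0$, and $w_1,w_2$ are vectors of the form $w[j]$ with $w\in W'(t^j)$. Then $-\beta w_1=\beta k_1+\alpha k_2+\alpha w_2\in K'$, a contradiction.

Hence $K'\cup(-K')=V$. The ordering with $\{\sigma\ge0\}=K'$ is consistent. ∎

**Step 2.** *There is a $G$-invariant joint law of $(\tau,\sigma)$ under which $\tau$ is the sample and $\sigma$ is almost surely consistent with it.*

*Proof.* We reveal $\sigma$ in stages. Take a finite $A\subset J$ and a rational vector $q\in V_A$. Project $q$ onto the orthogonal complement in $V_A$ of the first $m-1$ flag vectors (all of them, if there are fewer), and record the sign that $\sigma$ gives the projection. Let $Z^m(\sigma)$ be the array of these signs over all $(A,q)$. It lies in a compact metrizable space $\mathcal Z$, on which $G$ acts by permuting coordinates.

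The projections are dense in the complement, so $Z^1,\dots,Z^m$ determine the first $m$ vectors of every flag. The whole sequence therefore determines $\sigma$, in a Borel way. Also, once $Z^1,\dots,Z^{m-1}$ are fixed, the vectors tested at stage $m$ are fixed. On such a set of orderings, $Z^m$ is continuous under pointwise convergence.

Suppose we have an invariant law for $\omega=(\tau,Z^1,\dots,Z^{m-1})$ under which the set $\Sigma(\omega)$ of consistent orderings with these records is almost surely nonempty. Step 1 provides this for $m=1$. By the preceding paragraph, $\Sigma(\omega)$ is compact and $F(\omega)=Z^m(\Sigma(\omega))$ is closed. For each cylinder $Y\subset\mathcal Z$, the event that $F(\omega)$ meets $Y$ is analytic. Hence the lexicographically first element $f(\omega)$ of $F(\omega)$ is measurable.

Let $Q_N$ be the law of $(g\omega,gf(\omega))$, with $g$ independent and uniform on $G_N$. Each $Q_N$ has the given marginal on $\omega$. It is carried by the graph of $F$, because $F(g\omega)=gF(\omega)$. Pass to a subsequence along which $Q_N(Y\mid\omega)$ converges weak\* in $L^\infty$ for each of the countably many cylinders $Y$. The limits define a law for $(\omega,Z^m)$.

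This law is invariant under each $G_M$, because $Q_N$ is invariant for $N\ge M$. It gives probability zero to each event $\{F(\omega)\cap Y=\emptyset,\ Z^m\in Y\}$. Since $F(\omega)$ is closed, $Z^m\in F(\omega)$ almost surely. This completes the induction.

Kolmogorov's extension theorem gives an invariant law for $(\tau,Z^1,Z^2,\dots)$. The sets $\Sigma$ form a decreasing sequence of nonempty compact sets, so almost surely some consistent ordering has all these records. ∎

Work under this law. Call $(i,k)$ a *reference index* if $k$ is odd and a *test index* if $k$ is even. Let $R$ be the set of reference indices. An order other than $\infty$ is *old* if some vector of $V_R$ has it, and *new* otherwise.

**Step 3.** *Almost surely, for every test index $a$, every $x\in V_a$, and every $y\in V_{J\setminus\{a\}}$, there is $z\in V_R$ with $o(x-z)\ge o(x-y)$.*

*Proof.* There are countably many choices of $a$, a finite $A\subset R$, and a finite set $B_0$ of test indices other than $a$. It therefore suffices to fix them and consider $y\in V_{A\cup B_0}$.

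Choose disjoint sets $B_1,\dots,B_N\subset R\setminus A$, each having as many indices of each agent as $B_0$ has. Call $m\in\{0,\dots,N\}$ *essential* if there are $x_m\in V_a$ and $y_m\in V_{A\cup B_m}$ such that
$$o(x_m-y_m)>o(x_m-z)\quad\text{for all }z\in V_{A\cup\bigcup_{l\ne m}B_l}.$$

The vectors $x_m$, for essential $m$, are linearly independent. Otherwise, take a nontrivial relation $\sum_l\beta_lx_l=0$. Among the indices with $\beta_m\ne0$, choose $m$ to minimize $o(x_m-y_m)$. Then $z=-\sum_{l\ne m}(\beta_l/\beta_m)y_l$ satisfies
$$x_m-z=-\sum_{l\ne m}(\beta_l/\beta_m)(x_l-y_l).$$
The right side has order at least $o(x_m-y_m)$, a contradiction.

So at most $d$ indices are essential. By invariance, $0$ is essential with probability at most $d/(N+1)$. If the assertion fails for $(a,A,B_0)$, then $0$ is essential for every $N$. The failure therefore has probability zero. ∎

**Step 4.** *Almost surely, the following holds for all distinct test indices $a,a'$. If $c\le c'<\infty$ are orders of vectors in $V_R+V_a$ and $V_R+V_{a'}$, respectively, then some old order lies in $[c,c']$.*

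*Proof.* Fix $a$, $a'$, a finite $A\subset R$, and an integer $k$. Let $c'$ be the $k$-th smallest order in $V_A+V_{a'}$, when it exists. Put $a_0=a$, and choose distinct $a_1,\dots,a_N\in R\setminus A$ belonging to the same agent as $a$. Let $\theta_m$ be the largest order in $V_A+V_{a_m}$ that is at most $c'$, with $\theta_m=-\infty$ if there is none.

By invariance, $\theta_0$ strictly exceeds all the others with probability at most $1/(N+1)$. Letting $N\to\infty$, almost surely some reference index has $\theta_m\ge\theta_0$. Every order $c\le c'$ in $V_A+V_a$ then satisfies $c\le\theta_m\le c'$, and $\theta_m$ is old. There are only countably many choices of $(a,a',A,k)$. ∎

**Step 5.** *Construction of a simple score for each test index.*

Apply Gaussian elimination to a fixed enumeration of the coordinate vectors of $V_R$. At each stage, subtract a multiple of a previously retained vector of the same order for as long as there is one. This raises the order, so it stops after finitely many subtractions. Discard the result if its sign is zero, and otherwise retain it with positive sign.

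We obtain positive vectors $b_1,b_2,\dots$ of distinct orders. Every $z\in V_R$ is a unique finite sum $\sum_k\alpha_kb_k$ plus a vector of sign zero.

Give each order $c<\infty$ the date
$$r(c)=\sum_k2^{-k}\Big(1_{\{o(b_k)<c\}}+\tfrac12\,1_{\{o(b_k)=c\}}\Big).$$
The map $r$ is nondecreasing, and
$$r(c)<r(c')\quad\text{if }c<c'\text{ and some old order lies in }[c,c'].\tag{3}$$
Put $\gamma_k=r(o(b_k))$ and $\Gamma=\{\gamma_k\}$. By (3), new orders have dates outside $\Gamma$. For $z\in V_R$ as above, define $h(z)=\sum_k\alpha_k\epsilon^{\gamma_k}$.

Now fix a test index $a$. For each order $c$ in $V_R+V_a$, including $\infty$, let
$$S_a(c)=\{x\in V_a:\ o(x-z)\ge c\text{ for some }z\in V_R\}.$$
These are nested subspaces of $V_a$. Choose an orthonormal basis $x_{a,1},\dots,x_{a,d}$ of $V_a$ such that each $S_a(c)$ is spanned by a final segment of the basis.

If $d=1$, put $\eta_a=1$. Otherwise, choose $\eta_a>0$ so small that every $\sum_l\beta_lx_{a,l}\in\mathcal D$ satisfies
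$$\sum_{l'>l}|\beta_{l'}|\eta_a^{l'}<|\beta_l|\eta_a^l\quad\text{whenever }\beta_l\ne0.\tag{4}$$

For $x=x_{a,l}$, define a series $h(x)$ as follows.

- If some $z\in V_R$ has $o(x-z)>o(b_k)$, the coefficient at $\gamma_k$ is that of $h(z)$. Otherwise it is zero. Any two such vectors $z$ give the same coefficient, because their difference has order greater than $o(b_k)$.
- If some $z\in V_R$ makes $c=o(x-z)$ new, add the private term $\sigma(x-z)\,\eta_a^l\,\epsilon^{r(c)}$.

In the second case, $o(x-z')=\min\{c,o(z-z')\}$ for every $z'\in V_R$. Hence $c$ is the largest attainable order and the only new one, and the sign of the private term does not depend on $z$.

A vector $z$ that supplies the coefficient at $\gamma_k$ also supplies all earlier coefficients. Since $h(z)$ is a finite sum, every term of $h(x)$ has finitely many predecessors. If there is a private term, then $h(x)$ is finite and that term is last. So $h(x)$ has the form required by Definition 1.

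For every $z\in V_R$, the residual $\rho=x-z$ has the following property.

> $(*)$ If $\sigma(\rho)=0$, then $h(x)-h(z)=0$. Otherwise, the first term of $h(x)-h(z)$ is at date $r(o(\rho))$. If $o(\rho)=o(b_k)$, its coefficient is the number $\alpha$ with $o(\rho-\alpha b_k)>o(b_k)$. If $o(\rho)$ is new, its coefficient is $\sigma(\rho)\eta_a^l$.

Indeed, $z$ supplies the coefficients of $h(x)$ at all old orders smaller than $o(\rho)$. In the old case, $z+\alpha b_k$ supplies the coefficient at $\gamma_k$, and any private term comes later by (3). In the new case, $h(z)$ has no term at $r(o(\rho))$.

Extend $h$ linearly to $V$, and put $\lambda_a=\sum_lx_{a,l}\,h(x_{a,l})$. Then $h(x)=\langle\lambda_a,x\rangle$ on $V_a$.

Each operation above is either linear algebra on finitely many flags or a search through a countable list. In particular, $S_a(c)$ is an increasing union of subspaces obtained from finite subsets of $R$. We can therefore make all choices by fixed Borel rules. Then $\lambda_a$ is a Borel function of the restriction of $\sigma$ to $V_R+V_a$, and this function is the same for all test indices of a given agent.

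**Step 6.** *Almost surely, $\sigma(w)=\operatorname{sign}h(w)$ for every finite sum $w=\sum_aw_a$ of vectors $w_a\in V_a$ over test indices, provided that $d=1$ or every $w_a$ lies in $\mathcal D$.*

*Proof.* Write $s=(a,l)$. We first show that, for any finite sum $w'=z+\sum_s\beta_sx_s$ with $z\in V_R$,
$$\beta_s\ne0\quad\Longrightarrow\quad o(x_s-z_s)\ge o(w')\ \text{ for some }z_s\in V_R.\tag{5}$$
By Step 3, the component of $w'$ in $V_a$ belongs to $S_a(c)$ for some $c\ge o(w')$. This subspace is spanned by basis vectors, so it contains every $x_{a,l}$ that occurs in that component. This proves (5).

Apply (5) to $w=\sum_s\beta_sx_s$, summing only over $\beta_s\neq0$. Put $\rho_s=x_s-z_s$ and $y=\sum_s\beta_sz_s\in V_R$. Then
$$w=y+\sum_s\beta_s\rho_s,\qquad h(w)=h(y)+\sum_s\beta_sh(\rho_s).$$
Every $\rho_s$ has order at least $o(w)$, and hence so does $y$. There are three cases.

If $o(w)=\infty$, all these vectors have sign zero. Then $h(w)=0$ by $(*)$.

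If $o(w)=o(b_k)$, each summand of $w$ is a multiple $\alpha b_k$, possibly zero, plus a vector of larger order. By $(*)$ and (3), its series is $\alpha\epsilon^{\gamma_k}$ plus later terms. The sum of these multiples is nonzero and has sign $\sigma(w)$, as required.

Finally, suppose that $c=o(w)$ is new. Then $o(y)>c$, so some $\rho_s$ has order $c$. There is only one such $s$. If $\rho_{s'}$ also had order $c$, some $\rho_s-\alpha\rho_{s'}$ would have larger order. By (5), we would obtain $z'\in V_R$ with $o(x_s-z')>c$. This is impossible, because a new order is the largest attainable one. Thus $\sigma(w)=\sigma(\beta_s\rho_s)$. Write $s=(a,l)$.

All other summands have orders larger than $c$. Those of order $\infty$ have zero series. Those of old order have series starting after $r(c)$, by (3). The same is true of those with a new order that belong to an index other than $a$, by Step 4 and (3).

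It remains to consider $s'=(a,l')$ with a new order $c'>c$. Here $x_{s'}\in S_a(c')$ while $x_s\notin S_a(c')$, so $l'>l$. The series $h(\rho_{s'})$ starts no earlier than $r(c)$, with coefficient $\pm\eta_a^{l'}$.

Consequently, $h(w)$ has no term before $r(c)$. Its coefficient at $r(c)$ differs from $\beta_s\sigma(\rho_s)\eta_a^l$ by at most $\sum_{l'>l}|\beta_{(a,l')}|\eta_a^{l'}$. This sum is empty if $d=1$, and otherwise (4) applies. So $h(w)$ has sign $\sigma(w)$. ∎

**Step 7.** *The scores can be taken to depend only on the type.*

*Proof.* Permuting test indices leaves $\Gamma$ unchanged. Hence the sequence
$$\big(\Gamma,\ (t_i^k,\lambda_{(i,k)})_{i\in I}\big),\qquad k=2,4,6,\dots,$$
is exchangeable. By de Finetti's theorem (Kallenberg, 2002), its law is a mixture of laws of independent and identically distributed sequences.

Take $j=(2,4,\dots,2n)$. In almost every component of the mixture, the following statements hold.

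- The set $\Gamma$ is constant.
- Each $t_i^k$ has law $\mu_i$, by the law of large numbers.
- The scores $\lambda_{(i,j_i)}$ almost surely satisfy the required inequalities at $t^j$, by consistency and Step 6.

Fix such a component. The $n$ pairs $(t_i^{j_i},\lambda_{(i,j_i)})$ are independent, since the $j_i$ are distinct. Realize the $i$-th pair as $(t_i,f_i(t_i,\xi_i))$, where $f_i$ is measurable and the $\xi_i$ are independent uniform variables, independent of $t$.

The required inequalities define a coanalytic, hence measurable, set of pairs $(t,\xi)$, and this set has full measure. By Fubini's theorem, there is a fixed $\xi$ for which they hold at almost every $t$ and the scores almost surely have the form built in Step 5. The functions $\lambda_i=f_i(\cdot,\xi_i)$ are the desired simple scores. ∎

This proves Proposition A.1 and completes the proof of Theorem 1.

## Appendix B: Proof of Theorem 2 and its corollaries

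**Lemma B.1.** An allocation rule $x$ is extreme under $p$ if and only if $x(t)$ is almost surely a vertex and no other rule has the same reduced form.

*Proof.* Suppose that $x(t)$ is not a vertex on a set of positive measure. Since $X$ has finitely many faces, there are $w\ne0$ and a set $B$ of positive measure on which $x(t)\pm w\in X$. The rules $x\pm w1_B$ have distinct reduced forms, so $x$ is not extreme.

If two different rules share a reduced form, their average has that reduced form and is not vertex-valued. So neither rule is extreme.

Conversely, let $x$ be vertex-valued and determined by its reduced form. If that reduced form is the average of those of $y$ and $y'$, then $(y+y')/2=x$. Hence $y=y'=x$. ∎

Each of (i)–(iv) implies that $x$ is vertex-valued, so assume this. Put $C(t)=X-x(t)$. Choose $c(t)$, depending only on the vertex $x(t)$, with $\langle c(t),w\rangle>0$ for all $w\in C(t)\setminus\{0\}$. Let $H$ consist of all bounded scores. By Lemma B.1, $x$ is extreme under $p$ exactly when $\Pi(p)=0$.

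### B.1 Proof of (i) ⇒ (iv)

Let $W(t)=W'(t)$ be the set of vectors $x(t)-y$, where $y\ne x(t)$ is a vertex. Their components lie in a fixed finite set.

If (2) fails with positive probability, then for some $N$ we can select $w^j\in C(t^j)$ such that $\sum_jw^j[j]=0$ always, and the $w^j$ are not all zero with positive probability. Lemma A.3 gives a selection $g$ with zero marginals and $\int\langle c,g\rangle p\,d\mu>0$. This contradicts $\Pi(p)=0$. So (2) holds, and Proposition A.1 gives (iv).

### B.2 Proof of (iv) ⇒ (iii) ⇒ (ii) ⇒ (i)

Take the list $(\phi^\ell)$ and event $E$ from Lemma A.1. Since $X$ has finitely many vertices, at each $t\in E$ the point $x(t)$ uniquely maximizes the real score $\sum_\ell\eta^\ell\phi^\ell(t)$ for all small $\eta>0$. A single small $\eta$ works on all but a small part of $E$. Discarding a small set of types and setting their scores to zero makes the scores bounded. This gives (iii).

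Given scores $s$ and an event $E$ as in (iii), every $g$ feasible for $p1_E$ satisfies $\int_E\langle s,g\rangle p\,d\mu=0$. The integrand is negative wherever $g\ne0$ and $p>0$. Thus $\Pi(p1_E)=0$, and Lemma A.2 gives (ii), which implies (i). ∎

### B.3 Proof of Corollaries 1 and 2

The reduced forms constitute a weak\* compact, convex, metrizable set. By Choquet's theorem, each is a barycenter of extreme points. Theorem 2 describes the rules that induce those points.

Let $x$ satisfy (iv), and take $s$ and $E$ from (iii). Define $x'$ by maximizing $s$ at every profile and breaking ties with a fixed linear function that takes distinct values on the vertices. Then $x'=x$ on $E$. Applying the argument of Section B.2 first to $s$ and then to the tie-breaking function shows that $x'$ is extreme under every prior.

Conversely, if extreme rules $x_m$ converge to $x$ in probability, then $x$ is vertex-valued and $\mu(x_m\ne x)\to0$. Condition (iii) passes from the $x_m$ to $x$. This proves Corollary 1.

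For Corollary 2, take $d=1$, let $X$ be the segment from $0$ to $(1,\dots,1)$, and put $x=1_S\cdot(1,\dots,1)$. It suffices to show that $S$ is a set of uniqueness exactly when $x$ is extreme under the uniform prior. One direction is Lemma B.1. The other is a known purification argument (see Gutmann, Kemperman, Reeds, and Shepp, 1991), which we recall.

Every $B\subset[0,1]^n$ of positive measure contains four disjoint translates of a set of positive measure, placed at the corners of a small rectangle parallel to the first two axes. Alternating signs on them give a nonzero bounded function with zero marginals. It follows that the extreme points of the weak\* compact convex set of rules with a given reduced form are vertex-valued. By the Krein–Milman theorem, that set is a singleton if it has only one vertex-valued member. Lemma B.1 then applies.

For partitions, use $X=\{(y,\dots,y):y\in\Delta\}$, where $\Delta$ is a simplex. ∎

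## Appendix C: Proofs for Section 5

Proposition 1 is formula (1) with $C=U-u$ and $\phi=c+h$, as in Section A.2.

For Proposition 2, note that $\mu$ and $p\mu$ have the same null sets, so small events may be measured with either.

Suppose that (a) holds, and take $E$ and the weights from Theorem 1(iii). Outside $E$, replace $u$ by a measurable sequential maximizer of the same weights. The argument of Section A.2, with $E=T$, shows that the new rule is Pareto optimal under every prior. This gives (b). Conversely, under (b), the approximating rules are almost SUWM rules by Theorem 1. Hence so is $u$, and (a) follows.

Condition (c) is condition (2) for the sets used in Section A.3.1, so it implies (a) by Proposition A.1. Finally, suppose that (a) holds. Almost surely, $u$ maximizes the weighted sum at every profile of the sample economy. Adding these inequalities shows that the weighted total of the types' gains from any change is nonpositive. Since all weights are positive, no change is a Pareto improvement. ∎
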